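# Massively parallel distance sketches from a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinitz and Nazari showed that Thorup–Zwick distance sketches of stretch $(2k-1)(1+\varepsilon)$ can be built in the low-memory MPC model. We give a short proof whose only black boxes are MPC sorting and prefix sums. The algorithm repeats one step: compute a hop-limited sketch of the input graph together with the previous sketch. The analysis is one induction with an integer parameter $t$. For large $t$ it shows that each repetition doubles the number of hops covered. For $t=1$ it is the stretch bound $2k-1$.

## 1. Introduction

Let $G$ be an undirected graph with $n$ vertices, $m$ edges and integer weights in $[1,W]$, where $W=n^{O(1)}$. Logarithms are to base 2. A *distance sketch* of stretch $\alpha$ labels the vertices so that the labels of $u$ and $v$ alone give an estimate between $d_G(u,v)$ and $\alpha\,d_G(u,v)$. In MPC$(n^\gamma)$, each machine stores $O(n^\gamma)$ words and exchanges that many per round.

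Thorup and Zwick [TZ05] constructed sketches of stretch $2k-1$ and size $O(kn^{1/k}\log n)$. We assume $k\le\log n$, since larger $k$ improves neither bound. The main theorem of Dinitz and Nazari [DN19, Theorem 2] is the following.

> For $1/k\le\gamma\le1$ and $0<\varepsilon<1$, Thorup–Zwick sketches of stretch $(2k-1)(1+\varepsilon)$ and size $O(kn^{1/k}\log n)$ can be built with high probability (w.h.p.) in $\tilde O(\gamma^{-1}n^{1/k}\beta)$ rounds of MPC$(n^\gamma)$, where
> $$\beta=\min\{O(\varepsilon^{-1}\log n)^{k+\log k},\ 2^{\tilde O(\sqrt{\log n})}\}.$$

The second bound suppresses the dependence on $\varepsilon$. Its proof in [DN19] uses $\tilde O(m+n^{1+\rho})$ total memory, with $\rho=\sqrt{\log\log n/\log n}$.

We prove a slightly stronger statement.

**Theorem 1.** *Let $1\le\kappa\le k$ be integers, $0<\varepsilon<1$ and $1/k\le\gamma\le1$. Thorup–Zwick sketches of stretch $(2k-1)(1+\varepsilon)$ and size $O(kn^{1/k}\log n)$ can be built w.h.p. in*
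$$O(\gamma^{-1}k^2\,h\,n^{1/\kappa}\log^2n)\ \text{ rounds},\qquad h=O(\varepsilon^{-1}\log n)^{\kappa-1},$$
*of MPC$(n^\gamma)$, with total memory $O(m+kn^{1+1/\kappa}\log n)$. A query takes $O(k)$ lookups in the two sketches.*

This gives both bounds of [DN19].

- Take $\kappa=k$. This is the first bound, with exponent $k-1$ in place of $k+\log k$. The total memory is that of the input plus the stated output size.
- Take $\kappa=\min\{k,\lceil1/\rho\rceil\}$. Then $n^{1/\kappa}\le\max\{n^{1/k},n^\rho\}$. Both $n^\rho$ and $h$ are $2^{O(\sqrt{\log n\log\log n})}$ for $\varepsilon\ge1/\mathrm{polylog}\,n$. This is the second bound.

Sections 2–4 contain the whole proof. The appendix, which Theorem 1 does not use, derives the polylogarithmic-round theorem of [DN19].

### Previous proofs

The proof in [DN19] combines the superclustering hopset of Elkin and Neiman [EN16], the distributed sketch algorithm of Das Sarma, Dinitz and Pandurangan [DDP15], and the stretch analysis of [TZ05]. It then implements both algorithms in MPC.

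The simplest route I know from the literature replaces that hopset by one based on Thorup–Zwick sampling, an idea going back to [TZ06, Ber09, HKN14]. This route needs three separate arguments:

1. The hopset analysis for exact distances, by Huang and Pettie [HP19] or Elkin and Neiman [EN19]. Neiman and Shabat [NS22] give a general framework.
2. Its adaptation to hop-limited searches, so that the hopset can be built by doubling the hop range [EN19].
3. A stretch analysis for the sketches computed on top of the hopset. Dory and Matar [DM24] observed that [TZ05] does not apply directly, because hop-limited distances violate the triangle inequality. They fixed this by varying the hop limit between searches.

The faster oracles of [DM24] and of Chang and Quek [CQ26] need a machine with near-linear memory, so they do not imply the theorem.

### What is new

Lemma 2 replaces all three arguments, and the sketch serves as its own hopset.

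As in [HP19, EN19], we cut a path into pieces, each of which either has a shortcut or is near a sampled vertex. Those proofs take the first and last pieces of the second kind, route from each to a sampled vertex, and splice the routes together. Errors accumulate over the levels.

Our observation is that **one such piece settles the whole path**. Its sampled vertex either joins the two ends of the path in two hops, or shows that an end is near the next level. No routes to sampled vertices are carried through the induction, and errors do not compound over the levels. When the path is left uncut, this is the Thorup–Zwick query analysis. The size–hop trade-off of the resulting hopset is weaker than in [HP19, EN19], but it suffices for the full theorem.

The other ingredients are borrowed: bunches from [TZ05], doubling from [EN19], varying hop limits from [DM24], and truncated Bellman–Ford lists from [LP13]. We prove everything we use about them.

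## 2. The sketch and the lemma

For a weighted graph $K$ on vertex set $V$, let $d_K^s(u,v)$ be the least weight of a $u$–$v$ walk with at most $s$ edges, or $\infty$ if there is none. Inequalities between distance functions are meant for all pairs.

**The sketch $\mathrm{TZ}(K,k,h)$.** Put $A_0=V$ and $A_k=\emptyset$. For $0<i<k$, form $A_i$ by keeping each vertex of $A_{i-1}$ independently with probability $n^{-1/k}$. Define
$$r_i(v)=\min_{x\in A_i}d_K^{\,ih}(v,x),\qquad D_i(v,x)=d_K^{(i+1)h}(v,x),$$
$$B_i(v)=\{x\in A_i:\ D_i(v,x)<r_{i+1}(v)\}.$$
Thus $r_0=0$ and $r_k=\infty$. When $r_i(v)$ is finite, the *pivot* $p_i(v)$ is a vertex of $A_i$ attaining it. For each $i<k$, the sketch of $v$ stores $p_i(v)$ and the *bunch* $B_i(v)$ with its values $D_i(v,x)$.

The *query* for $u,v$ returns the least value of $D_i(u,x)+D_i(v,x)$ over
$$i<k,\qquad x\in\{p_i(u),p_i(v)\}\cap B_i(u)\cap B_i(v).$$

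The *sketch graph* $H$ has an edge $vx$ of weight $\min\{D_i(v,x),nW\}$ for every $v$, $i$ and $x\in B_i(v)$. The cap $nW$ serves only to keep weights within $O(\log n)$ bits.

**Lemma 2.** *Suppose $d_K^h\le\alpha\,d_G^N$ for some $\alpha\ge1$ and $N$. For every outcome of the sampling, $\mathrm{TZ}(K,k,h)$ has the following properties.*

1. *For every integer $t\ge1$,*
$$d_{G\cup H}^{\,3t^{k-1}}\le\sigma\alpha\,d_G^N,\qquad\text{where }\ \sigma=1+2\left(t^{-1}+t^{-2}+\dots+t^{-(k-1)}\right).$$
2. *The query for $u,v$ returns at most $(2k-1)\,\alpha\,d_G^N(u,v)$.*

*Proof.* For a path $Q$ in $G$, let $\ell(Q)$ be $\alpha$ times its weight. Put $c_0=0$ and $c_{i+1}=1+c_i/t$. This sequence is increasing, and $\sigma=1+2c_{k-1}/t$.

We show by induction on $i=0,\dots,k$ that every path $Q$ in $G$ with at most $N$ edges, with ends $u$ and $v$, satisfies one of the following.

- **(a$_i$)** $G\cup H$ has a $u$–$v$ walk with fewer than $3t^{i-1}$ edges and weight at most $\sigma\ell(Q)$.
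- **(b$_i$)** $\min\{r_i(u),r_i(v)\}\le c_i\,\ell(Q)$.

Statement (b$_0$) holds because $r_0=0$.

For the step from $i$ to $i+1$, lay $Q$ along an interval of length $\ell(Q)$ and divide the interval into $t$ equal parts. Grouping the vertices by part cuts $Q$ into at most $t$ subpaths, called *pieces*, joined by at most $t-1$ edges. Each piece has $\ell$-length at most $\ell(Q)/t$ and may be a single vertex.

Suppose no piece satisfies (b$_i$). Then $i\ge1$ and all pieces satisfy (a$_i$). Concatenate their walks and the joining edges. The result has weight at most $\sigma\ell(Q)$ and at most $t(3t^{i-1}-1)+t-1<3t^i$ edges. This is (a$_{i+1}$).

Otherwise some piece has an end $q$ with $r_i(q)\le c_i\ell(Q)/t$. Let $x=p_i(q)$. For $y\in\{u,v\}$,
$$D_i(y,x)\ \le\ d_K^h(y,q)+d_K^{\,ih}(q,x)\ \le\ \ell(Q[y,q])+c_i\ell(Q)/t.\tag{1}$$

- If $x\in B_i(u)\cap B_i(v)$, add the two instances of (1) to get
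$$D_i(u,x)+D_i(v,x)\le(1+2c_i/t)\,\ell(Q)\le\sigma\ell(Q).$$
The walk $u,x,v$ in $H$ gives (a$_{i+1}$).
- If $x\notin B_i(y)$ for an end $y$, then $r_{i+1}(y)\le D_i(y,x)\le c_{i+1}\ell(Q)$ by (1). This is (b$_{i+1}$).

This completes the induction. Since $r_k=\infty$, statement (a$_k$) always holds, which proves part 1.

For part 2 take $t=1$, so that $\sigma=2k-1$. The only piece is $Q$ itself, so $q\in\{u,v\}$. Hence the walk produced is $u,x,v$, where $x$ is a pivot of $u$ or $v$ lying in both bunches. The query examines the sum bounded above. ∎

## 3. The algorithm

Set
$$J=\lceil\log n\rceil,\qquad t=\lceil4J/\varepsilon\rceil+1,\qquad h=6t^{\kappa-1}.$$
Each call below uses fresh randomness.

> Let $K_0=G$.
>
> For $j=0,\dots,J-1$, let $K_{j+1}$ be $G$ together with the sketch graph of $\mathrm{TZ}(K_j,\kappa,h)$.
>
> Output $\mathrm{TZ}(K_J,k,h)$.

**Lower bound on the estimates.** By induction on $j$, every edge $xy$ of $K_j$ has weight at least $d_G(x,y)$. The cap preserves this, because finite distances in $G$ are below $nW$. So no query underestimates.

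**Upper bound.** With $\kappa$ levels and our choice of $t$, Lemma 2 has $\sigma\le1+2/(t-1)\le1+\varepsilon/(2J)$. We claim that
$$d_{K_j}^h\le\sigma^j\,d_G^{\,2^j}.\tag{2}$$
This is clear for $j=0$. Given (2) for $j$, part 1 of the lemma yields $d_{K_{j+1}}^{h/2}\le\sigma^{j+1}d_G^{\,2^j}$. Applying this to the two halves of a path with at most $2^{j+1}$ edges gives (2) for $j+1$.

Since $2^J\ge n$ and $\sigma^J\le e^{\varepsilon/2}\le1+\varepsilon$, we obtain
$$d_{K_J}^h\le(1+\varepsilon)\,d_G.\tag{3}$$
By part 2 of the lemma, the output has stretch $(2k-1)(1+\varepsilon)$.

## 4. Computing one sketch

We use one standard fact [Goo99, GSZ11]. In MPC$(n^\gamma)$, sorting and prefix sums (under any associative operation) on $n^{O(1)}$ constant-size records take $O(1/\gamma)$ rounds and linear total memory. Within these bounds we can therefore group records by a key, rank them within each group, and copy the first record of a group to the others.

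**Lemma 3.** *Let $K$ have at most $n$ vertices and polynomially bounded weights. Put $b=\lceil Cn^{1/k}\ln n\rceil$ for a large constant $C$. W.h.p., every bunch of $\mathrm{TZ}(K,k,h)$ has at most $b$ elements, and the sketch can be computed in either of the following ways:*

1. *in $O(k^2hb/\gamma)$ rounds, with total memory $O(|E(K)|+kb|V|)$;*
2. *in $O(k^2h/\gamma)$ rounds, with total memory $O(b|E(K)|+kb|V|)$.*

*Proof.* Fix a level $i<k$. Let $L^s(v)$ consist of the $b$ lexicographically smallest pairs $(d_K^s(v,x),x)$ with $x\in A_i$ and finite distance, or all such pairs if there are fewer.

*The list $L^{(i+1)h}(v)$ determines $B_i(v)$ and $p_{i+1}(v)$.* For $i<k-1$, the list is fixed before $A_{i+1}$ is sampled. So a list with $b$ entries misses $A_{i+1}$ with probability $(1-n^{-1/k})^b\le n^{-C}$. For $i=k-1$,
$$\Pr[|A_{k-1}|\ge b]\le\binom nb n^{-b(k-1)/k}\le(en^{1/k}/b)^b\le n^{-C}.$$
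Thus w.h.p. every list meets $A_{i+1}$ or has fewer than $b$ entries. If it meets $A_{i+1}$, its first such entry is $p_{i+1}(v)$, and $B_i(v)$ consists of the strictly closer entries. Otherwise $r_{i+1}(v)=\infty$ and $B_i(v)$ is the whole list.

*Bellman–Ford computes the lists.* Add a loop of weight zero at each vertex. The list $L^0(v)$ is $\{(0,v)\}$ for $v\in A_i$ and empty otherwise. In one step, each entry $(a,x)$ of $L^s(y)$ is offered along each edge $yv$ as $(a+w(yv),x)$. Vertex $v$ keeps the best offer for each source $x$, and then the $b$ best of these.

The result is $L^{s+1}(v)$. No offer underestimates $d_K^{s+1}$, so it suffices to show that each entry of $L^{s+1}(v)$ is offered. Let $x$ be its source, and choose an edge $vy$ with $d_K^{s+1}(v,x)=w(vy)+d_K^s(y,x)$. Every source preceding $x$ at $y$ after $s$ steps precedes $x$ at $v$ after $s+1$ steps. There are fewer than $b$ of these, so $x$ occurs in $L^s(y)$, as required.

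*One step in MPC.* Make $b$ passes, keeping for each vertex a pool of at most $b$ offers. In pass $j$:

1. Group the directed edges by tail, and copy to each the $j$-th entry of its tail's list. Add the resulting offers to the pools of the heads.
2. Group the pooled offers by (head, source), and keep the best in each group.
3. Group them by head, and keep the best $b$ in each group.

A discarded offer is no better than another offer for its source, or is beaten by $b$ other sources. Hence it is never needed later. A pass takes $O(1/\gamma)$ rounds and $O(|E(K)|+b|V|)$ memory. With $b$ copies of each edge, all passes can be merged into one.

The $k$ levels need $\sum_{i<k}(i+1)h=O(k^2h)$ steps in total, and their results occupy $O(kb|V|)$ words. ∎

**Proof of Theorem 1.** Section 3 gives the stretch. Apply the first option of Lemma 3 to each of the $J+1$ calls and take a union bound. Every $K_j$ has $m+O(\kappa n^{1+1/\kappa}\log n)$ edges. Since $\kappa\le k$, each call takes $O(\gamma^{-1}k^2hn^{1/\kappa}\log n)$ rounds and $O(m+kn^{1+1/\kappa}\log n)$ memory. The last call outputs sketches of size $O(kn^{1/k}\log n)$.

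A final sort groups the output by vertex. If a sketch fits on one machine, as [DN19] assume, a query takes two rounds. ∎

**Two consequences.** By (3), running $h$ Bellman–Ford steps in $K_J$ from one source gives $(1+\varepsilon)$-approximate single-source distances. With $\kappa=\lceil1/\rho\rceil$, this takes $\gamma^{-1}2^{\tilde O(\sqrt{\log n})}$ rounds in total, which is the first part of [DN19, Theorem 4]. In the Congested Clique a pass is a single round, so the round bound of Theorem 1 holds there without the factor $\gamma^{-1}$.

## Appendix. The polylogarithmic-round theorem

For graphs with $m=\Omega(kn^{1+1/k}\log n)$, Theorem 3 of [DN19] gives stretch $O(k^2)$ in $O\big(\frac k\gamma(\varepsilon^{-1}\log n\log k)^{k+\log k-1}\big)$ rounds. The following implies it.

**Theorem 4.** *Let $k\ge2$ and $m=\Omega(kn^{1+1/k}\log n)$. Thorup–Zwick sketches of stretch $O(k^2)$ and size $O(kn^{1/k}\log n)$ can be built w.h.p. in $\gamma^{-1}O(\log n)^k$ rounds, with total memory $O(m)$.*

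As in [DN19], we shrink the graph until there is memory to spare, and then use the fast option of Lemma 3. Like them, we cite the spanner algorithm of Baswana and Sen [BS07], simulated in MPC by [GSZ11]. On $n'\le n$ vertices it finds a subgraph with $O(k(n')^{1+1/k})$ expected edges that stretches distances by at most $2k-1$. It takes $O(\gamma^{-1}k\log n)$ rounds and linear memory. The smallest of $O(\log n)$ runs meets the size bound w.h.p.

To reach the exponent $k$, we also use a contraction step modelled on the subemulators of Andoni, Stein and Zhong [ASZ20].

*Proof.* If $k>\sqrt{\log n}$, then $k^2n^{1/k}\log n=2^{O(k)}$, and Theorem 1 with $\kappa=k$ and $\varepsilon=1/2$ suffices. Its construction never uses the condition $\gamma\ge1/k$.

So assume $k\le\sqrt{\log n}$. Put $\lambda=n^{1/(3k)}$ and $b=\lceil C\lambda\ln n\rceil$. Then $\log n=O(\lambda)$, so $knb^2=O(m)$.

*Nearest vertices.* Let $F$ be a graph with positive weights and at most $n$ vertices. Define the lists $L^s$ as in Lemma 3, with every vertex a source. Sorting the edges gives $L^1$.

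Suppose $x$ occurs in $L^{2s}(v)$, and write $d_F^{2s}(v,x)=d_F^s(v,y)+d_F^s(y,x)$. Then $x$ occurs in $L^s(y)$, as in Lemma 3. Also $y$ occurs in $L^s(v)$: either $y=x$ or $y$ is strictly closer, so every vertex preceding $y$ at $s$ hops precedes $x$ at $2s$ hops. Thus joining the lists with themselves doubles $s$. In $O(\gamma^{-1}\log n)$ rounds and $O(|E(F)|+nb^2)$ memory, we obtain the set $X$ of edges from each vertex to its $b$ nearest vertices, weighted by exact distances.

*Contraction.* Sample a set $A$ of vertices at rate $1/\lambda$. Let $r(v)=d_F(v,A)$, and let $p(v)$ be a nearest sampled vertex. W.h.p., $X$ joins each $v$ to all vertices at distance less than $r(v)$, and to $p(v)$ if it exists.

Define $F'$ on $A$ by mapping each edge $yz$ of $F\cup X$ with finite $r(y)$ to an edge $p(y)p(z)$ of weight $r(y)+w(yz)+r(z)$. Drop loops. No distance decreases, and $F'$ has at most $|E(F)|+nb$ edges. We claim that for any graph $K'$ on $A$ and any $\alpha\ge1$,
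$$d_{K'}^s\le\alpha\,d_{F'}\quad\Longrightarrow\quad d_{K'\cup X}^{s+2}\le16\alpha\,d_F.\tag{4}$$

Let $d=d_F(u,v)<\infty$. If $d<r(u)$, one edge of $X$ suffices. Otherwise $r\le2d$ along a shortest $u$–$v$ path, since $r$ is 1-Lipschitz.

Move along this path from $u$, jumping from the current vertex $y$ to the first later vertex at distance $a\ge r(y)$. A jump uses at most one edge of $X$ and one of $F$, and $r\le2a$ at their ends. Its image in $F'$ therefore weighs at most $9a$. When no jump is possible, at most one edge of $X$ reaches $v$, and its image weighs at most $5d$.

Hence $d_{F'}(p(u),p(v))\le14d$. The start of each jump in fact has $r(y)\le a$, which improves $9a$ to $8a$ and $14d$ to $13d$. The edges $up(u)$ and $vp(v)$ of $X$ weigh at most $3d$ together. This proves (4).

*The construction.* Contract $G$ four times. The result has polynomial weights, $O(m)$ edges and, by a Chernoff bound, $n'=O(n/\lambda^4)$ vertices w.h.p. Compute a $(2k-1)$-spanner of it.

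On the spanner, run the loop of Section 3 with $\kappa=k$ and $\varepsilon=1/2$, using the fast option of Lemma 3. The lists have length $b'=O(\lambda^2b)$ and the graphs have $O(kn'b')$ edges. So the memory is $O(kn'b'^2)=O(knb^2)$. The loop takes $O(\gamma^{-1}k^2h\log n)$ rounds, where $h=O(\log n)^{k-1}$.

Add the four sets $X$ to the resulting graph and call the union $K$. It has $O(knb)$ edges. By (3) and four applications of (4),
$$d_G\le d_K^{h+8}\le O(k)\,d_G.$$
Output $\mathrm{TZ}(K,3k,h+8)$, again using the fast option, in memory $O(knb^2)$. Lemma 2 gives stretch $O(k^2)$, and Lemma 3 gives size $O(kb)$. The total number of rounds is $\gamma^{-1}O(\log n)^k$. ∎
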